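\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\gp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Counting loxodromics by switching one block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Taylor and Tiozzo proved that if a hyperbolic group $G$ has a nonelementary action on a hyperbolic space $X$, then the $X$--loxodromics have density one in the balls and spheres of every word metric on $G$. We give a short proof by double counting, which needs no automatic structure, boundary measure or random walk. Apart from textbook hyperbolic geometry, its only input is Coornaert's estimate for the growth of $G$. Iterating the argument shows that translation length is at least linear in word length outside an exponentially small set.
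\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a hyperbolic group acting by isometries on a hyperbolic metric space $X$. The action may be far from proper. For instance, $X$ may be a locally infinite tree, or the Cayley graph of a hyperbolic quotient of $G$. A geodesic of $G$ can then backtrack for a very long time when it is mapped to $X$. Nevertheless, Gekhtman, Taylor and Tiozzo \cite{GTT18} showed that a typical element of $G$ has the same dynamics on $X$ as it has on the Cayley graph of $G$. In this paper we give an elementary proof of their theorem.

Fix a finite generating set of $G$. Write $|g|$ for word length, and $B_n$ and $S_n$ for the ball and the sphere of radius $n$ about $1$. An element $g$ is \emph{loxodromic} if its translation length
\[
\tau_X(g)=\lim_{n\to\infty}\frac{d_X(x,g^nx)}{n}
\]
is positive. This number depends neither on $x\in X$ nor on the representative of the conjugacy class of $g$. The action is \emph{nonelementary} if two loxodromic elements have disjoint pairs of fixed points in $\partial X$.

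\begin{theorem}[Genericity of loxodromics {\cite[Theorem 1.1]{GTT18}}]\label{th:main}
Suppose that a hyperbolic group $G$ has a nonelementary isometric action on a hyperbolic metric space $X$. Then, for every finite generating set of $G$,
\[
\lim_{n\to\infty}\frac{\#\{g\in S_n: g \text{ is loxodromic}\}}{\#S_n}
=\lim_{n\to\infty}\frac{\#\{g\in B_n: g \text{ is loxodromic}\}}{\#B_n}=1 .
\]
\end{theorem}

In \cite{GTT18} the space $X$ is separable and geodesic. Neither assumption is needed here.

\subsection{Generic translation lengths}
Theorem \ref{th:main} is obtained in \cite{GTT18} as a consequence of a linear lower bound on translation length. Our proof does not pass through such a bound, but the same method yields one.

\begin{theorem}[Linear growth is exponentially generic]\label{th:linear}
In the setting of Theorem \ref{th:main}, there are $L,\kappa,M>0$ such that for all $n$,
\[
\frac{\#\{g\in S_n:\tau_X(g)<Ln\}}{\#S_n}\le Me^{-\kappa n}.
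\]
\end{theorem}

Since $d_X(x,gx)\ge\tau_X(g)$, averaging over spheres recovers Theorems 1.5 and 1.6 of \cite{GTT18} (we use the numbering of the May 2016 preprint). We do not reprove the results of that paper on typical geodesic rays, nor its comparison of $L$ with their drift.

\subsection{The method and its relation to earlier work}
The proof of Theorem \ref{th:main} has two steps.
\begin{enumerate}
\item For every $\epsilon>0$ there is a finite set $H$ of elements of equal word length such that, for all $a,b\in G$, the product $ahb$ fails to be loxodromic for at most a proportion $\epsilon$ of the $h\in H$ (Proposition \ref{p:lox}).
\item Any subset of $G$ which contains at most a proportion $\epsilon$ of each set $aHb$ has upper density at most $C\epsilon$, where $C$ \emph{does not depend on $H$} (Proposition \ref{p:switch}).
\end{enumerate}
For (2), we find the first block of a geodesic word which resembles an element of $H$, freeze the rest of the word, and let that block vary over $H$. Using the \emph{first} such block is what keeps $C$ uniform. The space $X$ plays no part in (2), and we never have to follow the image of a geodesic in $X$.

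The proof in \cite{GTT18} turns Cannon's automaton into a Markov chain and decomposes the chain into random walks. It uses ergodicity of the Patterson--Sullivan measure, the theorem of Gou\"ezel, Math\'eus and Maucourant on subgroups of infinite index \cite{GMM}, and the theorems of Maher and Tiozzo on random walks \cite{MT}. The later treatments in \cite{GTT20,GTT22} also rest on automata and random walks. Cantrell and Sert \cite{CS} obtain exponential counting estimates for actions on hyperbolic spaces using Markovian random products, so we make no claim that an exponential rate is new. Choi \cite{Choi} and Ding and Yang \cite{DY} prove genericity without automata for much more general groups, and the latter do so by inserting long words into geodesics. However, these two papers require a WPD element for the action. In Theorem \ref{th:main} there need not be one, as is the case whenever the action has infinite kernel.

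Several of our ingredients are borrowed. The lemmas of Section \ref{sec:hyp} are standard, and our Schottky sets are a variant of those of Boulanger--Mathieu--Sert--Sisto \cite{BMSS} and Gou\"ezel \cite{Gou}. Step (1) is a quantitative form of the Abels--Margulis--Soifer lemma \cite{AMS} (see \cite{KP} for hyperbolic spaces). Cumplido and Wiest \cite{CW} used a statement of this kind to get \emph{positive} density. That most geodesics nearly contain a given word, and the use of insertions to prove it, go back to Arzhantseva and Lysenok \cite{AL}; see also \cite{GMM,Yang}. Deriving a growth gap from the convergence of a series is an idea of Dal'Bo, Otal and Peign\'e \cite{DOP}. What we add is the bound of Lemma \ref{l:first}, with its precise dependence on $H$, and its use in step (2). Finally, estimates like Lemma \ref{l:many} are known from Gou\"ezel's pivotal times \cite{Gou}; we prove ours by a union bound over cancellation patterns.

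\subsection{Plan of the paper}
Section \ref{sec:hyp} contains two lemmas of hyperbolic geometry, and Section \ref{sec:count} carries out step (2). Step (1) and the proof of Theorem \ref{th:main} are in Section \ref{sec:generic}. Section \ref{sec:linear} proves Theorem \ref{th:linear} and is not needed for Theorem \ref{th:main}.

\section{Hyperbolic spaces and Schottky sets}\label{sec:hyp}

In this section $G$ is any group acting by isometries on a $\delta$--hyperbolic space $X$. Fix $x\in X$ and set
\[
\|g\|=d_X(x,gx),\qquad \gp gh=\tfrac12\big(\|g\|+\|h\|-\|g^{-1}h\|\big).
\]
Thus $\gp gh$ is the Gromov product of $gx$ and $hx$ at $x$. We use hyperbolicity in the form
\begin{equation}\label{e:hyp}
\gp fh\ge\min\{\gp fg,\gp gh\}-\delta ,
\end{equation}
and refer to \cite{GH} for background. Directly from the definition,
\begin{equation}\label{e:id}
\|gh\|=\|g\|+\|h\|-2\gp{g^{-1}}h,\qquad \gp{(gh)^{-1}}{h^{-1}}=\|h\|-\gp{g^{-1}}h .
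\end{equation}

\begin{lemma}[Chains]\label{l:chain}
Suppose that $\gp{g_i^{-1}}{g_{i+1}}\le R$ for $1\le i<p$, and that $\|g_i\|>2(R+\delta)$ for $1<i<p$. Then
\[
\|g_1\cdots g_p\|\ge\sum_{i=1}^p\|g_i\|-2(p-1)(R+\delta).
\]
If both hypotheses hold for all $i$ modulo $p$, then
\[
\tau_X(g_1\cdots g_p)\ge\sum_{i=1}^p\big(\|g_i\|-2(R+\delta)\big)>0.
\]
\end{lemma}

\begin{proof}
Let $w_i=g_1\cdots g_i$. By \eqref{e:id}, the first claim follows once we show that $\gp{w_i^{-1}}{g_{i+1}}\le R+\delta$ for $1\le i<p$. This holds for $i=1$. If it holds for $i-1$, then \eqref{e:id} gives $\gp{w_i^{-1}}{g_i^{-1}}>R+\delta$, while \eqref{e:hyp} gives
\[
\min\{\gp{g_i^{-1}}{w_i^{-1}},\gp{w_i^{-1}}{g_{i+1}}\}\le R+\delta .
\]
Hence it holds for $i$. For the second claim, apply the first to the powers of $g_1\cdots g_p$.
\end{proof}

\begin{definition}
A finite nonempty set $T\subset G$ is \emph{$\epsilon$--Schottky}, with constant $R\ge\delta+1$, if $\|s\|\ge10R$ for all $s\in T$ and, for every $g\in G$, each of the inequalities
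\[
\gp sg>R,\qquad \gp{s^{-1}}g>R
\]
holds for at most $\epsilon\,\#T$ elements $s\in T$.
\end{definition}

\begin{lemma}\label{l:schottky}
If the action is nonelementary, there are $\theta\in(0,1)$ and $\alpha,\beta\in G$ freely generating a free group such that, for every $k\ge1$, the set $W_k$ of the $2^k$ positive words of length $k$ in $\alpha,\beta$ is $\theta^k$--Schottky.
\end{lemma}

\begin{proof}
Take loxodromics $\alpha_0,\beta_0$ with disjoint fixed pairs. The four sequences $\alpha_0^{\pm n}x$, $\beta_0^{\pm n}x$ converge to distinct points of $\partial X$. So there is $\rho\ge\delta+1$ such that, for every $n\ge 1$, the Gromov product of any two of the four elements $\alpha_0^{\pm n},\beta_0^{\pm n}$ is at most $\rho-\delta$. Set $\alpha=\alpha_0^n$ and $\beta=\beta_0^n$, with $n$ so large that $\|\alpha\|,\|\beta\|\ge42\rho$. For a word $w$ in $\alpha^{\pm1},\beta^{\pm1}$, let $\Sigma(w)$ be the sum of $\|\cdot\|$ over its letters. If $w$ is reduced and has $j$ letters, then Lemma \ref{l:chain} gives
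\begin{equation}\label{e:word}
\Sigma(w)\ge\|w\|\ge\Sigma(w)-2\rho j\ge40\rho j .
\end{equation}
Hence $\alpha,\beta$ generate freely, and $\|s\|\ge10R$ for $s\in W_k$, where $R=4\rho k$.

Let $D=\max\{\|\alpha\|,\|\beta\|\}$. Suppose that $s,t\in W_k$ satisfy $\gp sg>R$ and $\gp tg>R$, and that their longest common prefix has $j$ letters. Applying \eqref{e:hyp}, and then \eqref{e:word} to $s$, $t$ and the reduced form of $s^{-1}t$, we get
\[
3\rho k\le R-\delta<\gp st\le Dj+2\rho k .
\]
So any two such words share a prefix of length at least $\rho k/D$. They therefore make up a proportion at most $\theta^k$ of $W_k$, where $\theta=2^{-\rho/D}$. The same argument applies to $W_k^{-1}$.
\end{proof}

\section{Counting geodesics in $G$}\label{sec:count}

In this section $G$ is a hyperbolic group which is not virtually cyclic. Equivalently, the action of $G$ on its Cayley graph is nonelementary. We use Section \ref{sec:hyp} for this action only, with basepoint $1$ and hyperbolicity constant $\delta_G$. For $A\subset G$, let $P^n(A)=\#(A\cap S_n)/\#S_n$.

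\subsection{Growth and concatenation}
We quote the following estimate.

\begin{theorem}[Coornaert {\cite[Th\'eor\`eme 7.2]{Coo}}]\label{th:coo}
There are $\lambda>1$ and $K\ge1$ such that $K^{-1}\lambda^n\le\#S_n\le\#B_n\le K\lambda^n$ for all $n\ge0$.
\end{theorem}

The next lemma is well known (compare \cite{AL,GMM}).

\begin{lemma}\label{l:join}
There is an integer $c\ge 1$ such that for all $a,b\in G$, some $f\in B_c$ satisfies $|afb|\ge|a|+|b|$.
\end{lemma}

\begin{proof}
Let $T$ be a $\frac13$--Schottky set with constant $R$, and choose $c$ with $T\subset B_c$. Some $f\in T$ has $\gp{a^{-1}}f\le R$ and $\gp{f^{-1}}b\le R$. By Lemma \ref{l:chain}, $|afb|\ge|a|+10R+|b|-4(R+\delta_G)\ge|a|+|b|$.
\end{proof}

Set $r=3c+2\delta_G$ and $N=\#B_r$. For $g\in G$, consider the set of points which lie almost between $1$ and $g$:
\[
I(g)=\{p\in G:|p|+|p^{-1}g|\le|g|+2c\}.
\]

\begin{lemma}\label{l:thin}
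If $p,q\in I(g)$ and $\big||p|-|q|\big|\le c$, then $|p^{-1}q|\le r$.
\end{lemma}

\begin{proof}
We have $\gp pg\ge|p|-c$ and $\gp qg\ge|q|-c$, so $\gp pq\ge\min\{|p|,|q|\}-c-\delta_G$. Hence $|p^{-1}q|=|p|+|q|-2\gp pq\le\big||p|-|q|\big|+2c+2\delta_G$.
\end{proof}

\subsection{The first marked block}
Fix $\ell\ge1$ and a nonempty set $H\subset S_\ell$. Cut each geodesic word, starting from the left, into \emph{blocks} of length $\ell$ followed by a remainder of length less than $\ell$. A block is \emph{marked} if it represents an element of $B_rHB_r$. Let $U_j$ be the set of elements of $S_{j\ell}$ represented by some geodesic word with no marked block. In particular, $U_0=\{1\}$.

The following lemma is the heart of the proof. Note that the constant $C_1=K^2N^4\lambda^{2c}$ depends neither on $\ell$ nor on $H$.

\begin{lemma}\label{l:first}
We have $\displaystyle \#H\sum_{j\ge0}\#U_j\,\lambda^{-(j+1)\ell}\le C_1$.
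\end{lemma}

\begin{proof}
Fix $n$, let $J=\lfloor n/\ell\rfloor$, and consider all triples
\[
(a,h,b)\in U_j\times H\times S_{n-(j+1)\ell},\qquad 0\le j<J .
\]
For each triple, use Lemma \ref{l:join} twice to choose $f,f'\in B_c$ with $|afh|\ge|a|+|h|$ and $|afhf'b|\ge|afh|+|b|$. Send the triple to
\[
g=afhf'b,\qquad\text{so that}\quad n\le|g|\le n+2c .
\]
We claim that this map is at most $N^4$--to--one.

Any concatenation of geodesic words for $a,f,h,f',b$ has length at most $|g|+2c$. So $I(g)$ contains $af$, $afh$, and every vertex of every geodesic from $1$ to $a$. Moreover, $|af|$ is within $c$ of $j\ell$, and $|afh|$ is within $c$ of $(j+1)\ell$. By Lemma \ref{l:thin}, whenever $p,q\in I(g)$ satisfy $|p|=j\ell$ and $|q|=(j+1)\ell$, we have
\begin{equation}\label{e:near}
af\in pB_r,\qquad afh\in qB_r,\qquad\text{and hence}\qquad p^{-1}q\in B_rHB_r .
\end{equation}

First, $g$ determines $j$. Indeed, suppose that $(a',h',b')$ is also sent to $g$, with $a'\in U_{j'}$ and $j'>j$. Take a geodesic from $1$ to $a'$ with no marked block. Its vertices lie in $I(g)$, so \eqref{e:near} applies to the endpoints of its $(j+1)$st block. This block is then marked, a contradiction.

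Now apply \eqref{e:near} to the vertices $p,q$ at distances $j\ell$ and $(j+1)\ell$ from $1$ on a fixed geodesic from $1$ to $g$. It leaves at most $N$ possibilities for each of $af$ and $afh$. There are also at most $N$ possibilities for each of $f$ and $f'$. Together with $g$, these four elements determine $(a,h,b)$, which proves the claim.

By the claim and Theorem \ref{th:coo},
\[
\sum_{j<J}\#U_j\cdot\#H\cdot K^{-1}\lambda^{n-(j+1)\ell}\le N^4\,\#B_{n+2c}\le N^4K\lambda^{n+2c}.
\]
Divide by $K^{-1}\lambda^n$ and let $n\to\infty$.
\end{proof}

\subsection{Switching}
We now let the first marked block vary over $H$. Set $C=K^2N^2C_1$, which again is independent of $\ell$ and $H$.

\begin{proposition}[Switching one block]\label{p:switch}
Let $\ell\ge1$, let $H\subset S_\ell$ be nonempty, and let $A\subset G$. Suppose that
\[
\#\{h\in H: ahb\in A\}\le\epsilon\,\#H\qquad\text{for all }a,b\in G.
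\]
Then $\limsup_{n\to\infty}P^n(A)\le C\epsilon$.
\end{proposition}

\begin{proof}
Let $J=\lfloor n/\ell\rfloor$, and choose a geodesic word for each $g\in S_n$. If it has no marked block, then $g\in U_JS_{n-J\ell}$. Otherwise, cutting at the first marked block gives, for some $j<J$,
\[
g=a\,(uhv)\,b,\qquad a\in U_j,\quad u,v\in B_r,\quad h\in H,\quad b\in S_{n-(j+1)\ell}.
\]
For fixed $a,u,v,b$, at most $\epsilon\,\#H$ choices of $h$ give an element of $A$. Hence
\[
\#(A\cap S_n)\le \#U_J\,K\lambda^{n-J\ell}+\sum_{j<J}\#U_j\cdot N^2\cdot\epsilon\,\#H\cdot K\lambda^{n-(j+1)\ell}.
\]
Dividing by $\#S_n\ge K^{-1}\lambda^n$ and using Lemma \ref{l:first}, we obtain
\[
P^n(A)\le K^2\,\#U_J\,\lambda^{-J\ell}+C\epsilon .
\]
The first term tends to $0$ because the series in Lemma \ref{l:first} converges.
\end{proof}

\section{Generic elements are loxodromic}\label{sec:generic}

From now on $G\curvearrowright X$ is as in Theorem \ref{th:main}, and $\|\cdot\|$, $\gp\cdot\cdot$ and the word ``Schottky'' refer to $X$. Fix $\alpha,\beta,\theta$ as in Lemma \ref{l:schottky}, and let $\Lambda=\max\{|\alpha|,|\beta|\}$. Since $G$ contains a free group of rank two, Section \ref{sec:count} applies to it.

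\begin{proposition}\label{p:lox}
For every $\epsilon>0$ there are $\ell\ge1$ and a nonempty set $H\subset S_\ell$ such that, for all $a,b\in G$,
\[
\#\{h\in H: ahb\text{ is not loxodromic}\}\le\epsilon\,\#H .
\]
\end{proposition}

\begin{proof}
As $ahb$ is conjugate to $h(ba)$, it suffices to consider products $hg$ with $g\in G$ arbitrary. Let $R$ be the constant of the Schottky set $W_k$. For all but a proportion $3\theta^k$ of the pairs $(s,t)\in W_k\times W_k$, we have
\[
\gp{t^{-1}}g\le R,\qquad \gp{s^{-1}}{tg}\le R,\qquad \gp{(tg)^{-1}}s\le R .
\]
(The first condition concerns $t$ alone, and for the other two we fix $t$ and vary $s$.) The first inequality and \eqref{e:id} give $\|tg\|\ge8R$. So Lemma \ref{l:chain}, applied cyclically to $g_1=s$ and $g_2=tg$, shows that $stg$ is loxodromic. Thus $hg$ fails to be loxodromic for at most $3\theta^k\,\#W_{2k}$ elements $h\in W_{2k}$.

The word lengths of the elements of $W_{2k}$ lie between $1$ and $2k\Lambda$. Hence for some $\ell$, the set $H=W_{2k}\cap S_\ell$ has at least $\#W_{2k}/(2k\Lambda)$ elements. For every $g$, the proportion of $h\in H$ with $hg$ not loxodromic is then at most $6k\Lambda\theta^k$. This is less than $\epsilon$ when $k$ is large.
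\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $A$ be the set of elements which are not loxodromic. By Propositions \ref{p:lox} and \ref{p:switch}, $\limsup_nP^n(A)\le C\epsilon$ for every $\epsilon>0$. So $P^n(A)\to0$, which is the statement for spheres. The proportion of $A$ in $B_n$ is the average of $P^0(A),\dots,P^n(A)$ with weights $\#S_0,\dots,\#S_n$. Since $\#B_n\to\infty$, it also tends to $0$.
\end{proof}

\section{Generic elements have linear translation length}\label{sec:linear}

To prove Theorem \ref{th:linear}, we switch linearly many blocks instead of one.

\subsection{Products with many Schottky factors}
The next lemma replaces Proposition \ref{p:lox}.

\begin{lemma}\label{l:many}
Let $T$ be $\epsilon$--Schottky, let $m=4q$ with $q\ge1$ an integer, and let $w_1,\dots,w_m\in G$. The proportion of $(s_1,\dots,s_m)\in T^m$ with $\tau_X(s_1w_1\cdots s_mw_m)<m$ is at most $(162\,\epsilon)^q$.
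\end{lemma}

\begin{proof}
Let $R$ be the constant of $T$. Call $(t,v,t')\in T\times G\times T$ \emph{aligned} if $\gp{v^{-1}}{t'}\le R$ and $\gp{t^{-1}}{vt'}\le R$. For fixed $v$, at most a proportion $2\epsilon$ of the pairs $(t,t')$ fail to give an aligned triple.

Write $s_1w_1\cdots s_mw_m$ around an oriented circle, and declare the positions $1,\dots,m$ \emph{active}. Suppose that $i$ is active, $i'$ is the next active position, and $v$ is the product of all factors strictly between $s_i$ and $s_{i'}$. If $(s_i,v,s_{i'})$ is not aligned, we may draw an arc from $i$ to $i'$ and make both positions inactive. (The product itself is never changed.) Do this repeatedly, until either $q$ arcs have been drawn or no further arc can be drawn.

Suppose that fewer than $q$ arcs are drawn, so that $p>m/2$ positions remain active. Let $t_1,\dots,t_p\in T$ be the factors in these positions, and let $v_i$ be the product between $t_i$ and $t_{i+1}$, with indices modulo $p$. Every triple $(t_i,v_i,t_{i+1})$ is aligned. Set $g_i=v_it_{i+1}$. By \eqref{e:id}, $\|g_i\|\ge8R$ and $\gp{g_i^{-1}}{t_{i+1}^{-1}}\ge9R$. Since $\gp{t_{i+1}^{-1}}{g_{i+1}}\le R$, inequality \eqref{e:hyp} gives $\gp{g_i^{-1}}{g_{i+1}}\le R+\delta$. Our product is conjugate to $g_1\cdots g_p$, so by Lemma \ref{l:chain} its translation length is at least $p(6R-4\delta)\ge2p>m$.

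It remains to bound the proportion of tuples for which $q$ arcs are drawn. When an arc is drawn, every earlier arc is either nested inside it or disjoint from it. So the system of arcs can be recovered, by matching brackets, from the labelling of each position as the start of an arc, the end of an arc, or neither. Hence at most $3^m$ systems occur. Fix one, together with an order in which it can be drawn, and choose the pairs $(s_i,s_{i'})$ in that order. The product $v$ under each arc depends only on the pairs chosen earlier. Thus all $q$ triples fail to be aligned for at most a proportion $(2\epsilon)^q$ of the tuples. Summing over systems gives $3^{4q}(2\epsilon)^q=(162\,\epsilon)^q$.
\end{proof}

\subsection{Switching many blocks}

\begin{proof}[Proof of Theorem \ref{th:linear}]
Choose $\epsilon>0$ with $162\,\epsilon\,(N^2C_1)^4\le\frac12$. For each $k$, some set $H=W_k\cap S_\ell$ has at least $\#W_k/(k\Lambda)$ elements, and it is then $k\Lambda\theta^k$--Schottky. Taking $k$ large, we fix an $\epsilon$--Schottky set $H\subset S_\ell$ and use it to mark blocks. Let $m=4q$, and choose a geodesic word for each $g\in S_n$.

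If this word has at least $m$ marked blocks, cutting at the first $m$ of them gives
\[
g=a_1(u_1h_1v_1)\cdots a_m(u_mh_mv_m)\,b,
\]
where $a_i\in U_{j_i}$, $u_i,v_i\in B_r$, $h_i\in H$ and $|b|=n-\sum_i(j_i+1)\ell$. Fix everything except the $h_i$, and apply Lemma \ref{l:many} to a conjugate of this product. Summing over the other factors and using Lemma \ref{l:first}, the number of such $g$ with $\tau_X(g)<m$ is at most
\[
(162\,\epsilon)^q\,K\lambda^n\Big(N^2\,\#H\sum_{j\ge0}\#U_j\,\lambda^{-(j+1)\ell}\Big)^m\le K\lambda^n2^{-q}.
\]

Next we count the words with fewer than $m$ marked blocks. Splitting a word between two blocks shows that $\#U_{i+j}\le\#U_i\,\#U_j$, and Lemma \ref{l:first} shows that $\#U_j<\lambda^{j\ell}$ for some $j\ge1$. Hence there is $\mu\in(1,\lambda)$ with
\[
1\le Z:=\sum_{j\ge0}\#U_j\,\mu^{-j\ell}<\infty .
\]
If the word for $g$ has exactly $i$ marked blocks, then $g$ is determined by $i+1$ elements of $\bigcup_jU_j$ of total length at most $n$, together with $i+1$ elements of $B_\ell$ (the marked blocks and the remainder). There are at most $\mu^n(Z\,\#B_\ell)^{i+1}$ such choices. Summing over $i<m$ and adding the previous estimate, we get
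\[
P^n(\tau_X<4q)\le K^22^{-q}+4qK\,(\mu/\lambda)^n(Z\,\#B_\ell)^{4q}.
\]
Choose $L>0$ with $(Z\,\#B_\ell)^{4L}<\lambda/\mu$, and take $q=\lceil Ln\rceil$. Both terms then decay exponentially in $n$.
\end{proof}

\end{document}
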